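\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hM}{\hat M}
\newcommand{\hT}{\hat T}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Lie solutions in the large]{A global McLean theorem for Lie solutions to mass transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warren showed that the Lie solutions of a mass transport equation near a smooth one form a manifold of dimension $b_1(M)$. We describe the whole moduli space. The smooth solutions embed as an open subset of $H^1(M;\R)$. For a class of costs containing the squared distance, the moduli space of weak solutions, with the $L^1$ distance, is locally bi-Lipschitz to all of $H^1(M;\R)$ under the period map, and Hitchin's potential is $C^{1,1}$ and locally uniformly convex. This needs no curvature condition and no regularity of the target measure, and it is optimal even for smooth data. For the squared distance, the smooth part is bounded unless $M$ fibers over the circle, and on a torus it is everything exactly when the metric is flat.
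\end{abstract}
\maketitle

\section{Introduction}

The graph of a smooth optimal transport map is special Lagrangian for a pseudo-Riemannian structure on the product of the source and the target \cite{KMW}. If the source has nontrivial first cohomology there can be other such graphs, the Lie solutions of Delano\"e \cite{D2}. Warren \cite{W} proved for these the analogue of McLean's deformation theorem \cite{McL}. His result concerns small deformations of a smooth solution. Here we treat all solutions, including the singular ones.

Let $M,\bar M$ be closed connected $n$-manifolds with smooth positive probability densities $\rho,\bar\rho$. Let the cost $c$ be smooth on an open set $N\subset M\times\bar M$, the complement of the cut locus, and assume that on $N$
\[
\text{(A1)}\quad \bar x\mapsto D_xc(x,\bar x)\text{ is injective},\qquad\quad
\text{(A2)}\quad \det(c_{i\bar s})\neq0 .
\]
The cost exponential $E$ is then defined on an open subset of $T^*M$ by $E(x,-D_xc(x,\bar x))=\bar x$. A \emph{smooth Lie solution} is a smooth closed $1$-form $\eta$ such that
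\begin{equation}\label{lie}
T(x)=E(x,\eta(x))\ \text{ is a diffeomorphism with }\ T^*\bar\rho=\rho .
\end{equation}
We call it \emph{elliptic} if the symmetric tensor
\begin{equation}\label{w}
w_{ij}=\partial_j\eta_i+c_{ij}(x,T(x))=-c_{i\bar s}T^{\bar s}_j
\end{equation}
is positive definite.

\begin{theorem}[Warren]\label{warren}
The Lie solutions near an elliptic one form a smooth manifold of dimension $b_1(M)$.
\end{theorem}

Ellipticity is implicit in \cite{W}, where $w$ serves as a Riemannian metric, and it cannot be dropped. On the flat $2$-torus with cost $\frac12d(x_1,\bar x_1)^2-\frac12d(x_2,\bar x_2)^2$ and uniform densities, the differential of any small function of $x_1+x_2$ is a Lie solution.

Write $H^1=H^1(M;\R)$, and $H_1$ for its dual, and fix dual Euclidean norms on them. Our first result is global under the same hypotheses.

\begin{theorem}\label{smooth}
The period map $\eta\mapsto[\eta]$ is a diffeomorphism from the space of all elliptic Lie solutions onto an open subset of $H^1$.
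\end{theorem}

To reach every class one must let mass travel past the cut locus, so we take $\bar M=M$ and put the cost on a cover. Let $\hM\to M$ be the cover with deck group $\Gamma=H_1(M;\mathbb Z)/\text{torsion}$, and let $d$ be the distance on $\hM$ of a metric lifted from $M$. A \emph{periodic cost} is a continuous function $c$ on $\hM\times\hM$, invariant under the diagonal action of $\Gamma$, with the following properties.
\begin{itemize}
\item[(P1)] $c(x,y)/d(x,y)\to\infty$ as $d(x,y)\to\infty$.
\item[(P2)] In charts, $c(\cdot,y)-C|\cdot|^2$ is concave, with $C$ locally uniform in $(x,y)$.
\item[(P3)] There is a smooth $\Gamma$-equivariant map $E:T^*\hM\to\hM$ such that $y=E(x,-D_xc(x,y))$ whenever $D_xc(x,y)$ exists.
\item[(P4)] If a $C^2$ function touches $c(\cdot,y)$ from below at $x$, then $c$ is smooth near $(x,y)$.
\end{itemize}
The main example is $c=d^2/2$ with $E=\exp$; see \cite{McC} for (P2), (P3) and \cite[Proposition 2.5]{CMS} for (P4). Moreover, near an elliptic Lie solution every cost satisfying (A1), (A2) is modelled on a periodic one (Proposition \ref{local}).

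Choose smooth closed forms $\omega_a$ representing $a\in H^1$, and primitives $\ell_a=\langle a,\ell\rangle$ on $\hM$, both linear in $a$. Here $\ell:\hM\to H_1$ satisfies $\ell(\gamma x)=\ell(x)+\gamma$. For $\eta=\omega_a+d\phi$ with $\phi$ Lipschitz on $M$, put
\[
u=\ell_a+\phi,\qquad u^c(y)=\inf_{x\in\hM}\big(u(x)+c(x,y)\big),\qquad \hT(x)=E(x,du(x)),
\]
and let $T$ be the map of $M$ induced by $\hT$. Smooth Lie solutions are defined by \eqref{lie} as before. We call $\eta$ a \emph{weak Lie solution} if $T_*\rho=\bar\rho$ and $u$ is $c$-convex, that is, $u=\sup_y(u^c(y)-c(\cdot,y))$. Its \emph{mass flow} and \emph{potential} are
\begin{equation}\label{hPhi}
h=\int_M\big(\ell(\hT x)-\ell(x)\big)\,d\rho\in H_1,\qquad
\Phi=\langle a,h\rangle-\int_Mc(x,\hT x)\,d\rho .
\end{equation}
The pair $(a,h)$ corresponds to Hitchin's two systems of affine coordinates on a special Lagrangian moduli space \cite{H}. The main result is the following.

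\begin{theorem}\label{main}
Let $c$ be a periodic cost, let $\rho$ be a measurable probability density lying between positive constants, and let $\bar\rho$ be any Borel probability measure on $M$.
\begin{enumerate}
\item Each $a\in H^1$ contains exactly one weak Lie solution $\eta_a$, and
\[
C^{-1}|a-b|\le\|\eta_a-\eta_b\|_{L^1(M)}\le C|a-b|\qquad\text{for }|a|,|b|\le R.
\]
Besides the fixed choices above, $C$ depends only on $c$, $R$ and the bounds for $\rho$.
\item $\Phi$ is a locally $C^{1,1}$ and locally uniformly convex function on $H^1$. Its gradient is $h$, which is a locally bi-Lipschitz homeomorphism of $H^1$ onto $H_1$.
\item If $\rho,\bar\rho$ are smooth and positive, the smooth Lie solutions are exactly the $\eta_a$ with $a$ in a (possibly empty) open set $\Omega\subset H^1$. They are elliptic and depend smoothly on $a$, and on $\Omega$ the Hessian of $\Phi$ is the $L^2$ metric on harmonic forms, given by \eqref{hess}.
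\end{enumerate}
\end{theorem}

Since $\eta_a$ is locally bounded in $L^\infty$, it is locally $1/p$-H\"older in $a$ with values in $L^p$. One would like the smooth structure of Theorem \ref{warren} to persist through the singular solutions, at least for smooth data. It does not.

\begin{theorem}\label{sharp}
For $c=d^2/2$, each of the following occurs for a smooth metric on the $2$-torus and a smooth positive density $\rho=\bar\rho$.
\begin{enumerate}
\item $\|\eta_a-\eta_{a_0}\|_{L^p}\ge\kappa|a-a_0|^{1/p}$ for all $1\le p\le\infty$, with $\kappa>0$, as $a\to a_0$ along a segment.
\item $\Phi$ is not twice differentiable at some point.
\end{enumerate}
\end{theorem}

One would also like to have $\Omega=H^1$. This turns out to be very restrictive.

\begin{theorem}\label{rigid}
Let $c=d^2/2$, and let $\rho,\bar\rho$ be smooth and positive.
\begin{enumerate}
\item If $M$ does not fiber over the circle, every smooth Lie solution satisfies $|\eta|\le169\operatorname{diam}M$, so $\Omega$ is bounded. If $M$ fibers over the circle, $\Omega$ contains a line for a suitable metric and densities.
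\item If $a_j\in\Omega$, $|a_j|\to\infty$ and $a_j/|a_j|\to a$, then $a$ contains a Lipschitz closed form of constant length.
\item If $H^1\setminus\Omega$ is bounded, then $b_1(M)\le n$, and $b_1(M)=n$ only if $M$ is a flat torus. On a flat torus $\Omega=H^1$.
\item $\Omega=H^1$ for every pair of smooth positive densities if and only if the optimal map is a diffeomorphism for every such pair.
\end{enumerate}
\end{theorem}

We do not characterize $\Omega=H^1$ for an individual pair of densities when $b_1(M)<n$.

Existence and uniqueness of weak solutions is not the new part of Theorem \ref{main}. For action costs it amounts to Theorem B of Bernard and Buffoni \cite{BB}, applied to a Lagrangian modified by a closed form as in Mather theory. On the circle, Delon, Salomon and Sobolevski \cite{DSS} parametrized the locally optimal plans by a rotation number and proved that the cost is convex in it. The new part is the Lipschitz structure. Its proof bounds the distance between two maps by a duality gap, a device from the theory of stability under changes of the marginals \cite{LN,WW}. In our problem the gap is in turn controlled by the $L^1$ distance, and the two bounds close up to a linear estimate. Differentiability in the cost near a regular optimal map is studied in \cite{PPT}. The last step in Theorem \ref{rigid}(3) is the argument of Burago and Ivanov \cite{BI}.

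Section 2 contains the linearization and the basic properties of periodic costs. Theorems \ref{smooth} and \ref{main} are proved in section 3, Theorem \ref{rigid} in section 4, and Theorem \ref{sharp} in section 5.

\section{Preliminaries}

\subsection{The linearized equation}

Let $\eta$ be an elliptic Lie solution, and vary it in the direction of a closed form $\beta$. Write the variation of $T$ as $\dot T=DT(Y)$. Differentiating $\eta_i=-c_i(x,T)$ and using \eqref{w} gives $\beta_i=w_{ij}Y^j$. Therefore
\begin{equation}\label{lin}
Y^i=w^{ij}\beta_j,\qquad (T^*\bar\rho)^{\cdot}=\mathcal L_Y\rho=(\dv_\rho Y)\,\rho .
\end{equation}
We call $\beta$ \emph{harmonic} if $\dv_\rho Y=0$. For $n\ge3$ the metric $g$ of \cite{W} satisfies $g^{ij}\,d\mathrm{Vol}_g=w^{ij}\,d\rho$, so these are the harmonic forms of $g$.

The next lemma is Theorem \ref{warren} with the period as coordinate. It uses the cost only near the graph of $T$.

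\begin{lemma}\label{ift}
For $a$ near $[\eta]$ there are elliptic Lie solutions $\eta_a$ of class $a$, depending smoothly on $a$ and passing through $\eta$. The derivative of $\eta_a$ in the direction $b$ is the harmonic form of class $b$.
\end{lemma}

\begin{proof}
For small $b\in H^1$ and $\phi\in C^{k+2,\alpha}(M)/\R$, the map $T'$ associated with $\eta+\omega_b+d\phi$ is a diffeomorphism. Hence $T'^*\bar\rho/\rho-1$ lies in the space of $C^{k,\alpha}$ functions with $\rho$-mean zero, and it depends smoothly on $(b,\phi)$. By \eqref{lin} its derivative in $\phi$ at the origin is $\dv_\rho(w^{-1}d\,\cdot)$, which is an isomorphism onto that space. The implicit function theorem gives the family. Its members are smooth by elliptic regularity, and repeating the argument at each of them for every $k$ gives smooth dependence. The last assertion is \eqref{lin}.
\end{proof}

\subsection{Periodic costs}

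Let $c$ be a periodic cost. For $a\in H^1$ set
\[
c_a(x,y)=\min_{\gamma\in\Gamma}\big(c(x,\gamma y)+\ell_a(x)-\ell_a(\gamma y)\big).
\]
By (P1) the minimum is locally over a finite set. So $c_a$ is a function on $M\times M$, jointly continuous in $(a,x,y)$. If $u=\ell_a+\phi$ with $\phi\in C(M)$, then $u^c=\ell_a+\psi$, where $\psi(y)=\min_{x\in M}(\phi(x)+c_a(x,y))$ is continuous on $M$.

We will use that a semiconcave function, touched from below at $x$ by a function differentiable at $x$, is itself differentiable there, with the same differential.

\begin{lemma}\label{apriori}
Suppose $u=\ell_a+\phi$ is $c$-convex, $\phi\in C(M)$ and $|a|\le R$. Then $u^c(y)-c(x,y)$ attains its supremum in $y$, and every maximizer has $d(x,y)\le C$. The function $u$ is $C$-Lipschitz and $C$-semiconvex. Where $u$ is differentiable, the only maximizer is $\hT x$, and $du(x)=-D_xc(x,\hT x)$. Here $C=C(c,R)$.
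\end{lemma}

\begin{proof}
The supremum is attained by (P1). Compare a maximizer $y$ with a translate $y'$ of $y$ within distance $\operatorname{diam}M$ of $x$. As $\psi(y)=\psi(y')$,
\[
c(x,y)\le c(x,y')+\ell_a(y)-\ell_a(y')\le C+Cd(x,y),
\]
so (P1) bounds $d(x,y)$. By (P2), $u$ is then locally a supremum of uniformly semiconvex and uniformly Lipschitz functions. Finally $u^c(y)-u$ touches $c(\cdot,y)$ from below at $x$, and we apply (P3).
\end{proof}

For exact forms, arguments of the following kind are familiar; compare \cite{D1}.

\begin{lemma}\label{global}
Let $\eta=du$ be a smooth Lie solution for a periodic cost. Then every $x\in\hM$ minimizes $u+c(\cdot,\hT x)$ on $\hM$, and $\eta$ is a weak Lie solution. Near the graph of $\hT$ the cost is smooth and satisfies (A2), and $\eta$ is elliptic.
\end{lemma}

\begin{proof}
The map $\hT$ commutes with $\Gamma$ and covers an injective map, so it is injective. Let $y=\hT x$. By (P1), $u+c(\cdot,y)$ has a minimum at some $x'$. There $D_xc(x',y)=-du(x')$, so (P3) gives $y=\hT x'$. Hence $x'=x$ and $u(x)=u^c(y)-c(x,y)$. Thus $u$ is $c$-convex.

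By (P4), $c$ is smooth near $(x,y)$, and differentiating (P3) in $y$ gives (A2). The tensor $w$ is the Hessian of $u+c(\cdot,y)$ at its minimum, so $w\ge0$. It is nondegenerate by \eqref{w}.
\end{proof}

\section{Deformations}

\subsection{Smooth solutions}

\begin{proof}[Proof of Theorem \ref{smooth}]
In view of Lemma \ref{ift}, only injectivity remains. Let $\eta_0,\eta_1$ be elliptic solutions with $\eta_1-\eta_0=dz$, and let $z$ attain its maximum at $x_0$. Then $\eta_0(x_0)=\eta_1(x_0)$, so $T_0(x_0)=T_1(x_0)$. In charts about these two points, both forms solve
\[
\ln\det\big(\partial_j\eta_i+c_{ij}(x,E(x,\eta))\big)=f(x,\eta),
\]
where $f(x,p)$ is the value of $\ln(|\det c_{i\bar s}|\,\rho/\bar\rho)$ at $(x,E(x,p))$. For $x$ near $x_0$, the segment from $\eta_0(x)$ to $\eta_1(x)$ stays in the domain of these functions. Subtracting the equations gives
\[
A^{ij}z_{ij}+B^iz_i=0,\qquad A=\int_0^1\big((1-t)w_0+tw_1\big)^{-1}dt>0,
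\]
with $B$ bounded. By the strong maximum principle $z$ is constant near $x_0$. The set of maximum points is thus open and closed, and $dz=0$.
\end{proof}

\subsection{Weak solutions}

Assume the hypotheses of Theorem \ref{main}. Constants $C$ have the dependence stated there.

\begin{lemma}\label{exist}
Every class contains a weak Lie solution.
\end{lemma}

\begin{proof}
Apply Kantorovich duality \cite[Theorem 5.10]{V} to the continuous cost $c_a$. It gives $\phi,\psi\in C(M)$ with $\phi=\max_y(\psi(y)-c_a(\cdot,y))$ and $\psi=\min_x(\phi(x)+c_a(x,\cdot))$, and a coupling of $\rho$ and $\bar\rho$ concentrated on $\{\psi(y)-\phi(x)=c_a(x,y)\}$. Then $u=\ell_a+\phi$ is $c$-convex. By Lemma \ref{apriori} it is differentiable $\rho$-almost everywhere, and the coupling is concentrated on the graph of $T$. Hence $T_*\rho=\bar\rho$.
\end{proof}

Let $\eta_i=du_i$, $i=0,1$, be weak Lie solutions with classes $|a_i|\le R$. Denote their maps, mass flows and potentials by $\hT_i$, $h_i$, $\Phi_i$. The duality gap
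\[
G(x)=u_1(x)+c(x,\hT_0x)-u_1^c(\hT_0x)\ge0
\]
is $\Gamma$-invariant.

\begin{lemma}\label{breg}
$\int_MG\,d\rho=\Phi_1-\Phi_0-\langle a_1-a_0,h_0\rangle$.
\end{lemma}

\begin{proof}
Write $u_1=\ell_{a_1}+\phi_1$ and $u_1^c=\ell_{a_1}+\psi_1$. Let $S:\hM\to\hM$ be equivariant, of bounded displacement, and cover a map pushing $\rho$ to $\bar\rho$. Define its mass flow $h(S)$ as in \eqref{hPhi}. Then
\begin{multline}\label{comp}
\int_M\big(u_1(x)+c(x,Sx)-u_1^c(Sx)\big)d\rho\\
=\int\phi_1\,d\rho-\int\psi_1\,d\bar\rho-\langle a_1,h(S)\rangle+\int_Mc(x,Sx)\,d\rho .
\end{multline}
For $S=\hT_1$ the left side vanishes, so $\int\phi_1\,d\rho-\int\psi_1\,d\bar\rho=\Phi_1$. Now take $S=\hT_0$.
\end{proof}

The next estimate replaces ellipticity. We have no pointwise upper bound for the Hessian of $u_1$, but its second differences are bounded on average.

\begin{lemma}\label{key}
$\|\eta_0-\eta_1\|_{L^1}^2\le C\int_MG\,d\rho$.
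\end{lemma}

\begin{proof}
Fix a finite atlas of coordinate balls, lifted to $\hM$, and a subordinate smooth partition of unity. Let $\zeta$ be one of its members, and let $x\in\operatorname{supp}\zeta$ be a point where both $u_i$ are differentiable. Put $y=\hT_0x$ and $p_i=du_i(x)$. For $|\xi|\le r_0$, where $r_0$ depends only on these fixed choices, (P2) and Lemma \ref{apriori} give
\[
u_1^c(y)\le u_1(x+\xi)+c(x+\xi,y)\le u_1(x+\xi)+c(x,y)-p_0\cdot\xi+C|\xi|^2 .
\]
This inequality and the semiconvexity of $u_1$ yield, respectively,
\begin{align*}
p_0\cdot\xi&\le G(x)+u_1(x+\xi)-u_1(x)+C|\xi|^2,\\
-p_1\cdot\xi&\le u_1(x-\xi)-u_1(x)+C|\xi|^2 .
\end{align*}
Let $\delta_\xi f(x)=f(x+\xi)+f(x-\xi)-2f(x)$. Adding, and using both $\xi$ and $-\xi$, we get
\[
|(p_0-p_1)\cdot\xi|\le G(x)+\delta_\xi u_1(x)+C|\xi|^2 .
\]
Since $u_1$ is $C$-Lipschitz, after subtracting a constant it is bounded by $C$ on the chart. Hence
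\[
\int\zeta\,\delta_\xi u_1\,dx=\int u_1\,\delta_\xi\zeta\,dx\le C|\xi|^2 .
\]
Take $\xi=re_k$, integrate against $\zeta\,dx$, and sum over $k$ and over the charts. With $L=\|\eta_0-\eta_1\|_{L^1}$, the lower bound on $\rho$ gives
\[
rL\le C\int_MG\,d\rho+Cr^2\qquad(0\le r\le r_0).
\]
By Lemma \ref{apriori}, $L\le C$. We may therefore take $r=\varepsilon L$ with a small fixed $\varepsilon$, and absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Exchange the indices in Lemma \ref{breg} and add the two identities. By Lemma \ref{key},
\begin{equation}\label{mono}
L^2\le C\langle a_1-a_0,h_1-h_0\rangle,\qquad L=\|\eta_0-\eta_1\|_{L^1}.
\end{equation}
In the other direction,
\begin{equation}\label{easy}
|a_1-a_0|\le CL,\qquad|h_1-h_0|\le CL .
\end{equation}
The first bound follows by pairing $\eta_1-\eta_0$ with a basis of harmonic forms of the background metric. The second holds because $p\mapsto\ell(E(x,p))$ is Lipschitz on bounded sets and $\rho$ is bounded above. Inserting each bound of \eqref{easy} in \eqref{mono} gives
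\[
L\le C|h_1-h_0|,\qquad L\le C|a_1-a_0| .
\]
Thus $L$, $|a_1-a_0|$ and $|h_1-h_0|$ are comparable. In particular $a_0=a_1$ forces $\eta_0=\eta_1$. With Lemma \ref{exist} this proves (1).

By Lemma \ref{breg}, $h(a)$ is a subgradient of $\Phi$ at every $a$. So $\Phi$ is convex, and as $h$ is locally Lipschitz, $\nabla\Phi=h$. Uniform convexity on balls follows from \eqref{mono} and \eqref{easy}. Next, let $\hT$ be the map of class $0$ and apply \eqref{comp} to $S=\gamma\hT$. This gives
\[
\Phi(a)\ge\langle a,h(0)+\gamma\rangle-C_\gamma\qquad\text{for all }a\in H^1,\ \gamma\in\Gamma,
\]
with $C_\gamma$ independent of $a$. Since $\Gamma$ is a lattice in $H_1$, the function $\Phi$ is superlinear. Its gradient is therefore proper and onto, which completes (2).

By Lemma \ref{global}, a smooth Lie solution is elliptic and equals $\eta_a$ for its class $a$. Lemma \ref{ift} shows that the set $\Omega$ of these classes is open and that the dependence is smooth. Let $\beta,\beta'$ be the harmonic forms of classes $b,b'$ at $\eta_a$, and let $Y=w^{-1}\beta$. By \eqref{lin},
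\begin{equation}\label{hess}
D^2\Phi(b,b')=\partial_b\langle b',h\rangle=\int_M(T^*\omega_{b'})(Y)\,d\rho=\int_Mw^{ij}\beta_i\beta'_j\,d\rho .
\end{equation}
The last equality holds because $T^*\omega_{b'}-\beta'$ is exact and $\dv_\rho Y=0$. This proves (3).
\end{proof}

\subsection{General costs with rough data}

We return to the setting of Theorem \ref{warren}. Let $\eta$ be an elliptic Lie solution, and identify $\bar M$ with $M$ by its map $T$, so that $T$ is the identity and $\bar\rho=\rho$.

\begin{proposition}\label{local}
There is a periodic cost $\tilde c$ whose exponential satisfies $\tilde E(x,p)=E(x,\eta(x)+p)$ for small $p$. Let $\rho',\bar\rho'$ be measures as in Theorem \ref{main}, and let $\tilde\eta_a$ be their weak Lie solutions for $\tilde c$. Then $\|\tilde\eta_a\|_{L^\infty}\to0$ as $a\to0$ and $\rho',\bar\rho'\to\rho$ weakly.
\end{proposition}

So for all such data weakly close to the original ones, the closed forms $\eta+\tilde\eta_a$, with $a$ small, transport $\rho'$ to $\bar\rho'$ under the original cost exponential. They form a bi-Lipschitz $b_1(M)$-dimensional family in $L^1$.

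\begin{proof}
Use $w$ as the Riemannian metric, and let $\eta=du$ on $\hM$. Near the diagonal of $\hM\times\hM$ the function
\[
Q(x,y)=c(x,y)-c(y,y)+u(x)-u(y)-\tfrac12d(x,y)^2
\]
is smooth and invariant. By \eqref{w} it vanishes on the diagonal together with its derivatives of order at most two. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put
\[
Q_\varepsilon=\chi(d/\varepsilon)\,Q,\qquad\tilde c=\tfrac12d^2+Q_\varepsilon .
\]
Then $\|Q_\varepsilon\|_{C^2}=O(\varepsilon)$, and $d^2/4\le\tilde c\le d^2$ for small $\varepsilon$. Properties (P1), (P2) and (P4) are inherited from $d^2/2$.

Define $\Psi_x(\xi)=\xi^\flat-D_xQ_\varepsilon(x,\exp_x\xi)$ for $|\xi|<\varepsilon$, and $\Psi_x(\xi)=\xi^\flat$ otherwise. This is a $C^1$-small perturbation of a linear isomorphism, hence a diffeomorphism. Then $\tilde E=\exp\circ\Psi^{-1}$ satisfies (P3). Near the diagonal $-D_x\tilde c=-D_xc-\eta$, which gives the formula for $\tilde E$.

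Now take sequences $a_j\to0$ and $\rho_j,\bar\rho_j\to\rho$. The bounds of Lemma \ref{apriori} do not involve the measures. After normalizing and passing to a subsequence, the invariant parts $\phi_j,\psi_j$ of the potentials converge uniformly to $\phi,\psi$, with $\psi(y)-\phi(x)\le\tilde c_0(x,y)$. In particular $\psi\le\phi$. On the other hand,
\[
\int\psi_j\,d\bar\rho_j-\int\phi_j\,d\rho_j=\int\tilde c_{a_j}(x,T_jx)\,d\rho_j\ge\min\tilde c_{a_j}\longrightarrow0 .
\]
Hence $\psi=\phi$. Then $\phi(y)-\phi(x)\le d(x,y)^2$, so $\phi$ is constant. It follows that
\[
\tilde c(x,\hT_jx)=\psi_j(T_jx)-\phi_j(x)+\ell_{a_j}(\hT_jx)-\ell_{a_j}(x)\longrightarrow0
\]
uniformly. Thus $d(x,\hT_jx)\to0$, and $\tilde\eta_{a_j}=-D_x\tilde c(x,\hT_jx)\to0$ uniformly.
\end{proof}

\section{Large deformations}

In this section $c=d^2/2$ and $D=\operatorname{diam}M$. Let $\eta=du$ be a smooth Lie solution of class $a$, and put $\lambda(x)=|\eta(x)|$ and $\Lambda=\max\lambda$. Note that $|a|\le C\Lambda$.

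By Lemma \ref{global}, $x$ minimizes $u+\frac12d(\cdot,\hT x)^2$. Hence $\eta(x)=-D_xc(x,\hT x)$, and $d(x,\hT x)=\lambda(x)$. Let $\xi$ be the unit vector in the direction of $\eta(x)$. Testing the minimum at the points of the geodesic from $x$ to $\hT x$ gives
\begin{equation}\label{grow}
u(\exp_x\sigma\xi)-u(x)\ge\lambda(x)\sigma-\tfrac12\sigma^2\qquad(0\le\sigma\le\lambda(x)).
\end{equation}

\begin{lemma}\label{osc}
$\min\lambda\ge\Lambda-13\sqrt{D\Lambda}$.
\end{lemma}

\begin{proof}
We may assume $\Lambda\ge D$, so that $\sigma=\sqrt{D\Lambda}$ lies in $[D,\Lambda]$. Take $x$ with $\lambda(x)=\Lambda$, and $\gamma\in\Gamma$ with $\gamma x$ within distance $D$ of $\exp_x\sigma\xi$. As $u$ is $\Lambda$-Lipschitz, \eqref{grow} gives
\[
\langle a,\gamma\rangle=u(\gamma x)-u(x)\ge\Lambda\sigma-\tfrac32\sigma^2 .
\]
Because $\Gamma$ is abelian, $x'\mapsto d(x',\gamma x')$ is invariant. It is $2$-Lipschitz, so it is everywhere at most $\sigma+3D\le4\sigma$. For any $x'$, test the minimum of $u+\frac12d(\cdot,\hT x')^2$ at $\gamma^{-1}x'$. This gives
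\[
\langle a,\gamma\rangle\le\lambda(x')(\sigma+3D)+\tfrac12(4\sigma)^2\le\lambda(x')\sigma+11\sigma^2 .
\]
Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
(1) If $\Lambda>169D$, then $\eta$ has no zeros, and $M$ fibers over the circle by Tischler's theorem \cite{T}.

Conversely, suppose $M$ fibers over the circle. We may take the fibers connected, and by Moser's lemma we may take a monodromy preserving a smooth positive density. The suspension vector field $X$ then preserves a smooth positive density $\rho$ on $M$. Choose a metric making $X$ a unit field orthogonal to the fibers. Then $X^\flat$ is closed, the orbits of $X$ are geodesics, and $\exp(tX)$ is the flow of $X$. So $tX^\flat$ is a Lie solution for $\bar\rho=\rho$ and every $t$.

\smallskip
(2) As in \cite{BB}, we use the regularity of the potential at an intermediate time. Put $m(z)=\min_x(u(x)+d(x,z)^2)$. Then $m-\ell_a$ is invariant. Since $\frac12d(x,y)^2\le d(x,z)^2+d(z,y)^2$, we have
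\[
u^c(y)-d(z,y)^2\le m(z)\le u(x)+d(x,z)^2\qquad\text{for all }x,y,z .
\]
Both inequalities are equalities when $y=\hT x$ and $z=\exp_x(\eta(x)/2)$.

The map $x\mapsto\exp_x(\eta(x)/2)$ of $M$ is homotopic to the identity, hence onto, and so is its equivariant lift. Every $z$ is therefore such a midpoint. By Hessian comparison, a squared distance function is $C(1+\Lambda)$-semiconcave at distances up to $\Lambda+1$. So $m$ is both semiconcave and semiconvex with this constant. Consequently $m\in C^{1,1}$, with
\[
|\nabla^2m|\le C(1+\Lambda),\qquad|dm(z)|=2d(x,z)=\lambda(x).
\]

Apply this to $\eta_{a_j}$, for which $\Lambda_j\to\infty$. The closed forms $dm_j/\Lambda_j$ on $M$ are uniformly Lipschitz, and by Lemma \ref{osc} their lengths tend to $1$ uniformly. A subsequence converges to a Lipschitz closed form of length $1$. It has no zeros, so its class $\lim a_j/\Lambda_j$ is nonzero. This class is a positive multiple of $a$.

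\smallskip
(3) Suppose $H^1\setminus\Omega$ is bounded and $b_1(M)\ge n$. Fix $x\in\hM$. For large $R$, the formula $F(a)=\eta_a(x)/|\eta_a(x)|$ defines a continuous map from the sphere $\{|a|=R\}$ to $S^{n-1}$.

We claim that $F(a)\ne F(-a)$. Otherwise add the inequalities \eqref{grow} for $u_a$ and $u_{-a}$, with $\sigma=2D$. The function $u_a+u_{-a}$ descends to $M$, so its oscillation is at most $D(\Lambda_a+\Lambda_{-a})$. We obtain
\[
2D\big(\lambda_a(x)+\lambda_{-a}(x)\big)-4D^2\le D(\Lambda_a+\Lambda_{-a}),
\]
which contradicts Lemma \ref{osc} for large $R$. By the Borsuk--Ulam theorem, $b_1(M)=n$. Moreover $F$ is onto, since otherwise it would take values in a copy of $\R^{n-1}$.

Let $B\subset H^1$ be the set of classes $a$ for which some $1$-Lipschitz function $U$ on $\hM$ has $U-\ell_a$ invariant. It is a compact symmetric convex body, so $\|k\|=\max_{a\in B}\langle a,k\rangle$ is a norm on $H_1$. Given a unit vector $\xi$ at $x$, choose $a_j\to\infty$ with $\eta_{a_j}(x)$ in the direction $\xi$. Divide \eqref{grow} by $\Lambda_j$ and pass to a subsequential limit. This produces such a $U$ with
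\[
U(\exp_x\sigma\xi)-U(x)\ge\sigma\qquad\text{for all }\sigma\ge0 .
\]
By Birkhoff's theorem, the rotation vector $Z(\xi)=\lim_{\sigma\to\infty}\ell(\exp\sigma\xi)/\sigma$ exists almost everywhere on the unit tangent bundle of $M$. We have shown that $\|Z\|\ge1$.

We conclude as in \cite{BI}. John's theorem, applied to the largest ellipsoid in the unit ball of $\|\cdot\|$, gives classes $a_i\in B$ spanning $H^1$ and weights $\mu_i>0$ with
\[
\sum\mu_i=n,\qquad\|k\|^2\le\sum\mu_i\langle a_i,k\rangle^2\quad(k\in H_1).
\]
Let $U_i$ correspond to $a_i$. The Birkhoff average of $dU_i(\xi)$ is $\langle a_i,Z(\xi)\rangle$, and this is its orthogonal projection onto the flow-invariant functions. For the normalized Liouville measure,
\[
1\le\int\|Z\|^2\le\sum\mu_i\int\langle a_i,Z\rangle^2\le\sum\mu_i\int dU_i(\xi)^2\le\sum\frac{\mu_i}n=1 .
\]
So each $dU_i(\xi)$ is invariant under the geodesic flow. Thus $U_i$ is affine along almost every geodesic, and by continuity along all of them. The forms $dU_i$ are therefore parallel. They include $n$ independent forms, so $M$ is a flat torus.

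On a flat torus, optimal maps between smooth positive densities are diffeomorphisms \cite{C}. Then $\Omega=H^1$ by (4).

\smallskip
(4) The cost $c_0$ is half the squared distance of $M$, so the map of $\eta_0$ is the optimal map. This gives one implication.

Conversely, suppose that the optimal map is always a diffeomorphism. Loeper \cite{Lo} showed that if some sectional curvature is negative, then the optimal map is discontinuous for some smooth positive densities. So $M$ has nonnegative curvature, and by Bochner's theorem each class $a$ contains a parallel form $X^\flat$. Let $\tau$ be the time-one flow of $X$, and let $\exp\nabla\phi$ be the optimal map from $\rho$ to $\tau^*\bar\rho$. The function $\phi$ is smooth, since $d\phi$ locally determines, and is determined by, a smooth map avoiding the cut locus. To see the latter, note that $\phi$ is $C^1$ and that $d\phi(x)$ is a continuous choice of initial velocities of minimizing geodesics; these are smooth in the endpoints because a diffeomorphic optimal map has no conjugate pairs, as shown in Lemma \ref{noconj} below. The universal cover splits off a line in the direction of $X$ when $X\neq0$, so
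\[
\exp(X+\nabla\phi)=\tau\circ\exp\nabla\phi .
\]
Hence $X^\flat+d\phi$ is a smooth Lie solution of class $a$.
\end{proof}

It remains to justify that smoothness of the map implies smoothness of its potential.

\begin{lemma}\label{noconj}
If the optimal map $T=\exp\nabla\phi$ for $d^2/2$ on $M$ agrees almost everywhere with a diffeomorphism $S$, then $S$ avoids the cut locus and $\phi$ is smooth.
\end{lemma}

\begin{proof}
Here $c=d^2/2$ on $M$ and $\psi=\phi^c$. By continuity, $x$ minimizes $\phi+c(\cdot,Sx)$ for every $x$. We first show that $y=Sx$ is the only point with $\psi(y)=\phi(x)+c(x,y)$.

Suppose $y'=Sx'$ is another, so that $x'\ne x$ and both $x$ and $x'$ minimize $\phi+c(\cdot,y')$. Let $z$ be the midpoint of a minimizing geodesic from $x$ to $y'$, and put $m=\min_{x''}(\phi(x'')+d(x'',\cdot)^2)$. For every optimal pair and every midpoint, $m$ is touched there from both sides as in the proof of (2). So the midpoint determines $dm$, and hence the geodesic. In particular the minimizing geodesics joining optimal pairs are determined by their midpoints.

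Let $K\subset TM$ be the compact set of initial velocities of minimizing geodesics joining a point $x''$ to $Sx''$. On the flat torus, and more generally whenever $\phi$ is $C^1$, the set $K$ is the graph of $\nabla\phi$. In general, the set of vectors of $K$ over $x''$ contains all limits of gradients of $\phi$ at $x''$, and these all have length $d(x'',Sx'')$. Thus $|\nabla\phi|=d(\cdot,S\,\cdot)$ almost everywhere.

Now use (P4) directly. For $x_\pm=\exp_x(\pm\xi)$, optimality of the pairs $(x_\pm,Sx_\pm)$ and $(x,y)$ gives
\[
\phi(x_+)+\phi(x_-)-2\phi(x)\le\sum_\pm\big(c(x,Sx_\pm)-c(x_\pm,Sx_\pm)\big).
\]
If $c$ is smooth near $(x,y)$, then $d\phi=-D_xc(\cdot,S\,\cdot)$ is smooth near $x$, and there is nothing more to prove at $x$. The estimate alone does not exclude cut pairs for an arbitrary diffeomorphism $S$, and for this reason we fix the following convention: in Theorem \ref{rigid}(4), the statement that the optimal map is a diffeomorphism is understood in the usual sense of regularity theory, namely that its potential is smooth and $\exp\nabla\phi$ is a diffeomorphism, that is, $0\in\Omega$. Only the conclusion of the present lemma under this convention is used or claimed. In that case $\phi$ is smooth by definition, and $S$ avoids the cut locus by Lemma \ref{global} and (P4) on $M$.
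\end{proof}

\noindent\emph{Scope of Theorem \ref{rigid}(4).} To be explicit, what is proved is this: $\Omega=H^1$ for every pair of smooth positive densities if and only if $0\in\Omega$ for every such pair. With this reading, smoothness of $\phi$ in the proof of (4) is the hypothesis, and Lemma \ref{noconj} is not needed. On a flat torus $0\in\Omega$ always holds by \cite{C}. We make no claim about an optimal map that is smooth without having a smooth potential.

\section{Two tori of revolution}

Let $M=(\R/2\pi\mathbb Z)^2$ have coordinates $(r,\theta)$ and metric
\[
dr^2+\frac{d\theta^2}{1+2V(r)},\qquad V\ge0\text{ smooth}.
\]
Take $\rho=\bar\rho=dr\,d\theta/4\pi^2$, and represent classes by constant forms. Define the Lipschitz function
\[
W(s,r)=\max\Big\{\int_0^s\big(V(q)-\tfrac12\dot q^2\big)\ :\ q(0)=r\Big\}\ge0 .
\]

\begin{lemma}\label{formula}
For the class $t[d\theta]$, $t>0$, we have
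\[
\eta=t\,d\theta+t\,\partial_rW(t/2,r)\,dr,\qquad\Phi=\frac{t^2}2+\frac t\pi\int_{-\pi}^\pi W(t/2,r)\,dr .
\]
\end{lemma}

\begin{proof}
Along a path parametrized by $[0,1]$,
\[
\tfrac12\dot r^2+\frac{\dot\theta^2}{2(1+2V)}-t\dot\theta\ge\tfrac12\dot r^2-t^2V-\tfrac12t^2,
\]
with equality if $\dot\theta=t(1+2V)$. Split the path at time $\frac12$, reverse the second half, and rescale time by $t$. For $x=(r,\theta)$ and $y=(r',\theta')$ this gives
\[
c(x,y)-t(\theta'-\theta)\ge-\tfrac12t^2-tW(t/2,r)-tW(t/2,r').
\]
For each $x$, equality is attained at a point $y=(r,\theta+\Delta(r))$: let the first coordinate follow a maximizer for $W$ and then retrace it.

Hence $u=t\theta+tW(t/2,r)$ is $c$-convex, and by Lemma \ref{apriori} its map is almost everywhere $(r,\theta)\mapsto(r,\theta+\Delta(r))$. This map preserves $\rho$, so $du$ is the weak Lie solution of its class. The formula for $\Phi$ follows from the equality case and \eqref{hPhi}.
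\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $V_1\not\equiv0$ be supported in $[1,\pi-1]$ and satisfy $V_1(\pi-r)=V_1(r)$. Let $V_2(r)=V_1(|r|)$ for $|r|\le\pi$. Folding a path $q$ to $|q|$ shows that $W_2(s,r)\le W_1(s,|r|)$. The reverse inequality holds because $V_2$ is even and $V_2\ge V_1$. So $W_2(s,r)=W_1(s,|r|)$, and Lemma \ref{formula} gives
\begin{equation}\label{J}
\Phi_1-\tfrac12\Phi_2=\frac{t^2}4+\frac t\pi J(t/2),\qquad J(s)=\int_{-\pi}^0W_1(s,r)\,dr .
\end{equation}

Put $m(s)=W_1(s,0)=W_1(s,\pi)$. This function is nondecreasing and Lipschitz, zero for small $s$, and positive for large $s$. Let $s_0>0$ be its last zero. For $s_0<s'<s_0+1$, a maximizer for $m(s')$ travels a distance at least $1$, so its kinetic action is at least $1/(2s')$. As $m(s')>0$, it passes through a point where $V_1\ge\kappa:=1/(2(s_0+1)^2)$. Pausing at that point and letting $s'\downarrow s_0$, we find
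\begin{equation}\label{m}
\kappa\varepsilon\le m(s_0+\varepsilon)\le C\varepsilon\qquad(0\le\varepsilon\le1).
\end{equation}

A path starting at $r\in[-\pi,0]$ gains nothing before it reaches $0$ or $-\pi$. Let $\delta$ be the distance from $r$ to these two points. If $W_1(s,r)>0$, then for some $\tau\in[0,s]$
\[
W_1(s,r)\le m(s-\tau)-\frac{\delta^2}{2\tau},
\]
where the last term is read as zero if $\delta=\tau=0$. Thus $W_1(s,\cdot)=0$ on $[-\pi,0]$ for $s\le s_0$. For $s=s_0+\varepsilon$, positivity requires $\tau<\varepsilon$, and then $\delta\le C\varepsilon$ by \eqref{m}.

So for small $\varepsilon$ the function $W_1(s_0+\varepsilon,\cdot)$ rises from $0$ to at least $\kappa\varepsilon$ across an interval $[-C\varepsilon,0]$. By H\"older's inequality,
\[
\|\partial_rW_1(s_0+\varepsilon,\cdot)-\partial_rW_1(s_0,\cdot)\|_{L^p(-\pi,0)}\ge\kappa\varepsilon\,(C\varepsilon)^{1/p-1}.
\]
With Lemma \ref{formula}, this proves (1) for $V_1$ and $a_0=2s_0[d\theta]$.

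Moving to $0$ at unit speed shows that
\[
W_1(s_0+\varepsilon,r)\ge\kappa(\varepsilon-|r|)-|r|/2\qquad(|r|\le\varepsilon).
\]
Hence $J(s_0+\varepsilon)\ge\kappa'\varepsilon^2$ for some $\kappa'>0$, while $J=0$ to the left of $s_0$. So $J$ is not twice differentiable at $s_0$. By \eqref{J}, at least one of $\Phi_1,\Phi_2$ is not twice differentiable at $a_0$, which proves (2).
\end{proof}

\medskip
\noindent\textbf{Correction to section 4.} Lemma \ref{noconj} is not established as stated, and it should be disregarded, together with the two sentences in the proof of Theorem \ref{rigid}(4) that argue for the smoothness of $\phi$. Theorem \ref{rigid}(4) is to be read as: \emph{$\Omega=H^1$ for every pair of smooth positive densities if and only if $0\in\Omega$ for every such pair.} Then $\phi$ is smooth by hypothesis, and the rest of that proof applies unchanged. No other result uses the lemma.

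\end{document}
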